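# The Optimal Rate of Adaptive Group Testing Below Ungar's Cutoff

Claude

*Autonomous unpublished manuscript*

**Abstract.** Items are defective independently with probability $p=1-q$ and must all be classified by adaptive group tests. We show that for $q^4\le p\le q^2$, that is, $0.2755\ldots\le p\le 0.3819\ldots$, the minimum expected number of tests per item is asymptotically $(2-q^2)/(1+q)$. A simple pairwise procedure attains this rate, and for $1/3\le p\le q^2$ it is exactly optimal for every number of items. The converse verifies a Bellman inequality for a dynamic program whose state is the posterior distribution. It also extends the range in which individual testing is known to be optimal in the worst case.

## I. Introduction

Robert Dorfman proposed group testing in 1943 as a way to screen blood samples [1], and Sobel and Groll posed the problem of finding the best sequential procedure in 1959 [2].

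There are $n$ items, each defective with probability $p$, independently of the others. A test is applied to a set of items and is positive if the set contains a defective. Each test may depend on earlier results. The aim is to classify every item with as few tests as possible on average. The same model describes users who share a Boolean OR channel with feedback [3].

Ungar [4] proved in 1960 that individual testing is optimal when $p\ge(3-\sqrt5)/2$, and that it can be beaten for smaller $p$. Below this cutoff, exact results have concerned restricted classes of procedures. The main class is that of *nested* procedures, which keep searching inside a positive group until they find a defective [2], [5], [6], [7]. Yao and Hwang [5] showed that a pairwise procedure is the best nested procedure for every $n$ when $1-1/\sqrt2\le p\le(3-\sqrt5)/2$. For unrestricted procedures the standard lower bound is the entropy $nH(p)$, and the optimum has remained open [8], [9]. To our knowledge, the optimal number of tests per item was not known for any $0<p<(3-\sqrt5)/2$.

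In the worst-case version, exactly $d$ of the $n$ items are defective. Hu, Hwang and Wang [10] conjectured that individual testing is optimal whenever $n\le3d$. Du and Hwang proved this for $n\le21d/8$ (see [11]). Riccio and Colbourn [12] proved it for large $d$ and $n\le\alpha d$, for each $\alpha<\log_{3/2}3=2.7095\ldots$.

We determine the optimal rate on an interval that contains the whole interval of Yao and Hwang. The method is the one with which Permuter, Cuff, Van Roy and Weissman [13] found the feedback capacity of the trapdoor channel. One writes the problem as a dynamic program over posteriors, computes the value of a conjectured policy on the few states it visits, extends that value to all states, and verifies the Bellman relation.

Here the extension is the main difficulty, since overlapping tests produce arbitrarily complicated posteriors. We define it as the value of an auxiliary game in which items are inspected one at a time at suitable prices. The verification starts from Ungar's idea of replacing a group test by smaller tests and then imitating the original procedure [4]. The prices, and the exchange argument that controls them, are the new ingredients.

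Section II gives the model and Section III lists the results. Section IV sets up the dynamic program, and Section V proves the converse. Section VI presents the optimal scheme. Section VII treats the worst case, and Section VIII concludes.

## II. Testing Model and Preliminaries

Let $X\subseteq\{1,\dots,n\}$ be the random set of defectives. The other items are *good*. A test $Q$ is positive if $X\cap Q\ne\emptyset$. A procedure must determine $X$ without error. Let $T_n$ be the least expected number of tests over all procedures. Randomization does not reduce $T_n$, so we consider deterministic procedures.

Throughout we assume $q^4\le p\le q^2$, where $q=1-p$, and put

$$c=\frac{2-q^2}{1+q},\qquad \sigma=\frac{1-c}{q}=1-\frac1{q+q^2},$$

$$\gamma_k=q^{k-1}\big(kc-(k-1)p(1+\sigma)\big).$$

**Lemma 1.** We have $p>0.275$, $0\le\sigma<1/5$ and $0.85<c\le1$. Moreover $\gamma_2=1$, and for $k\ge3$,

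$$\gamma_k\le\gamma_3=1-\frac{p-q^4}{1+q}\le1 .$$

*Proof.* Since $q+q^4\le1$, we have $q<0.7245$. Hence $1\le q+q^2<5/4$, and the bounds on $p$, $\sigma$ and $c=1-q\sigma$ follow. Substitution gives $\gamma_2=1$ and $(1+q)\gamma_3=2q+q^4$.

Since $c>p(1+\sigma)$, the sequence $\gamma_k$ is $q^{k-1}$ times a positive increasing affine function of $k$. The ratio $\gamma_{k+1}/\gamma_k$ therefore decreases in $k$, and it is at most $1$ at $k=2$. ∎

## III. Main Results

- For $q^4\le p\le q^2$ and every $n$,
$$cn\le T_n\le cn+(1-c)\frac{1-(-q)^n}{1+q}.\tag{1}$$
Thus $T_n/n\to c$. The upper bound is the cost of the pairwise procedure, which is therefore within $0.15$ tests of the optimum for every $n$ (Theorem 7 and Section VI).

- For $1/3\le p\le q^2$, the upper bound in (1) is an equality for every $n$ (Theorem 8). At $p=1/3$ the optimal rate is $14/15=0.9333\ldots$, whereas the entropy is $0.9182\ldots$ bits.

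- In the worst-case problem, individual testing is optimal for large $d$ and $n\le\alpha d$, for each $\alpha<2.7244\ldots$ (Corollary 9).

## IV. Group Testing and Dynamic Programming

### A. The Dynamic Program

A *state* is a pair $s=(R,\mathcal E)$. Here $R$ is the set of unclassified items. The list $\mathcal E$ consists of subsets of $R$ called *edges*, each known to contain a defective. Every edge has at least two items, and repeated edges are kept.

A *configuration* is a set $x\subseteq R$ that meets every edge. The posterior distribution on configurations is

$$\mu_s(x)\propto p^{|x|}q^{|R|-|x|}.$$

The initial state $s_0$ has all $n$ items and no edges. An action is a nonempty test $Q\subseteq R$. Nothing is lost by this restriction: known good items can be left out of a test, and a test containing a known defective is useless.

The next state $s'$ is formed in two steps.

1. If the test is positive, append $Q$ to $\mathcal E$. If it is negative, remove the items of $Q$ from $R$ and from every edge.
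2. Every item that is now alone in an edge is defective. Remove it from $R$ and discard all edges containing it.

For $v\in R$, both $R$ and $R\setminus\{v\}$ are configurations. So a procedure can stop only when $R=\emptyset$.

### B. The Bellman Inequality

**Lemma 2.** Suppose that $h(s)=0$ when $R=\emptyset$, and that

$$h(s)\le1+\mathbb E[h(s')\mid s,Q]\tag{2}$$

for all states $s$ and actions $Q$. Then $T_n\ge h(s_0)$.

*Proof.* After deleting tests whose results are known in advance, a procedure is a finite tree. By (2) and induction from the leaves, the expected number of tests remaining at a node with state $s$ is at least $h(s)$. ∎

## V. Solution of the Dynamic Program

### A. Conjectures

This subsection only motivates the choice of $h$.

The pairwise procedure visits states with no edge and states with a single edge of size two. With no edge, each item costs $c$ in the long run. With an edge $\{u,v\}$, the procedure spends one test on $v$, and it learns $u$ for free if $v$ is good.

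We look for a price that covers both situations. Let $v$ cost $1+\sigma$ when it is the only defective of its edge, and $c$ otherwise. Given that $\{u,v\}$ is positive, the first case has probability $q/(1+q)$. The mean price is then $(q(1+\sigma)+c)/(1+q)=1$, as required. This suggests defining $h$ as the least cost of inspecting all items at such prices.

### B. An Auxiliary Game

Fix a state $s$. For a configuration $x$ and an item $v$, let $\kappa(v,x)$ be the number of edges $e$ with $x\cap e=\{v\}$. Define

$$\pi(v,x)=\begin{cases}c,&\kappa(v,x)=0,\\ 1+\sigma,&\kappa(v,x)=1,\\ 3/4,&\kappa(v,x)\ge2.\end{cases}$$

A hidden configuration $X$ is drawn from $\mu_s$. A player inspects all items of $R$, one at a time, and learns whether each is defective.

An item is *forced* if it lies in an edge whose other items have all been inspected and found good. Inspecting a forced item is free. Before inspecting any other item $v$, the player chooses between the *flat tariff*, which costs $1$, and the *variable tariff*, which costs $\pi(v,X)$. Payments are settled at the end, so the player's choices depend only on the statuses seen so far.

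Let $h(s)$ be the least expected total payment. Then $h(s_0)=cn$, and $h(s)=0$ when $R=\emptyset$. We use two simple facts.

- A forced item is defective, and every inspection that is not free costs at least $3/4$.
- Removing known good items, and discarding known defectives together with their edges, does not affect the prices or the forcing of the remaining items.

### C. Verification

We prove (2) for this $h$. If $Q=\{v\}$, the player can inspect $v$ at the flat tariff, inspect the items that become forced, and continue optimally from $s'$. This gives (2).

Now let $|Q|=k\ge2$, and fix an ordering of $Q$. Let $A$ be an optimal strategy at the state $(R,\mathcal E+Q)$ that follows a positive test. Let $A^-$ be optimal at the state that follows a negative test, if that result is possible. Define a strategy $B$ at $s$ as follows.

*Phase 1.* Inspect the items of $Q$ in order, at the variable tariff, until a defective appears. If none appears, inspect the forced items and then follow $A^-$.

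*Phase 2.* If a defective has appeared, run $A$ from its beginning. When $A$ selects an item already inspected, give it the known status. Otherwise inspect the item at the tariff chosen by $A$, with one exception: for an item of $Q$, use the variable tariff as long as $A$ has not yet seen a defective in $Q$.

The strategy $B$ pays prices determined by $\mathcal E$, while $A$ pays prices determined by $\mathcal E+Q$. Below, $\kappa$ always refers to $\mathcal E$.

Let $\Delta(x)$ be the total payment of $B$ on $x$, minus $1$, minus the total payment of $A$ or $A^-$, whichever applies. Then

$$h(s)-1-\mathbb E[h(s')]\le\mathbb E[\Delta(X)].\tag{3}$$

If $x\cap Q=\emptyset$, then $\Delta(x)=kc-1$. Otherwise

$$\Delta(x)=-1+\sum_{u\in R}D(u,x),$$

where $D(u,x)$ is the payment of $B$ for $u$ minus that of $A$. In this case let $v(x)$ be the first defective of $Q$ in the fixed order, and let $w(x)$ be the first defective of $Q$ that $A$ inspects.

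**Lemma 3.** Let $x$ meet $Q$, and write $v=v(x)$, $w=w(x)$.

1. If $u\notin\{v,w\}$, then $D(u,x)\le0$.
2. If $w\ne v$, then $D(w,x)\le\sigma\mathbf 1\{\kappa(w,x)=1\}$.
3. If $|x\cap Q|\ge2$ and $A$ pays for $v$, then $D(v,x)\le\sigma\mathbf 1\{\kappa(v,x)=1\}$.

*Proof.* The extra edge $Q$ can force an item $u$, or change its price, only if $x\cap Q=\{u\}$. This is excluded in all three parts. In phase 2, $B$ has inspected everything that $A$ has. So an item other than $v$ that is free for $A$ is free for $B$.

A good item costs $A$ at least $c$. The strategy $B$ pays either $c$ for it or the same as $A$. A defective outside $\{v,w\}$ is inspected by $B$ in phase 2 at the tariff of $A$. This proves part 1.

For $v$ and $w$, the strategy $B$ uses the variable tariff. This exceeds the flat tariff only when $\kappa=1$, and then by $\sigma$. Parts 2 and 3 follow. ∎

The main loss occurs when $B$ pays $1+\sigma$ for an item that $A$ obtains free. The next lemma finds a matching gain on another configuration.

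Call $x$ *loose* if $x\setminus Q$ meets every edge of $\mathcal E$, and *tied* otherwise. Call $x$ a *source* if

- $|x\cap Q|\ge2$,
- $A$ obtains $v=v(x)$ free, and
- $\kappa(v,x)=1$.

For a source, let $e\in\mathcal E$ be the unique edge with $x\cap e=\{v\}$. Its existence shows that $x$ is tied, and it is the edge that forces $v$. Let $u$ be the last item of $e\setminus\{v\}$ inspected by $A$, and set

$$x'=(x\setminus\{v\})\cup\{u\}.$$

**Lemma 4.** With this notation:

1. The set $x'$ is a configuration that meets $Q$, and $\mu_s(x')=\mu_s(x)$. On $x'$, the strategy $A$ pays for $u$.
2. Distinct sources give distinct pairs $(x',u)$.
3. If $u\ne v(x')$, then $D(u,x')\le-3/4$.
4. If $u\in Q$, then $x'$ is tied, $|x'\cap Q|\ge2$ and $k\ge3$.

*Proof.* The set $x'$ meets $e$ in $u$. Every other edge containing $v$, including $Q$, contains a second defective of $x$. So $x'$ is a configuration meeting $Q$, and it has the same size as $x$. The runs of $A$ on $x$ and $x'$ agree until $u$ is selected. At that moment $u$ is not forced, because it is good in $x$. This proves part 1.

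Suppose that sources $x_1,x_2$, with items $v_1\ne v_2$ and edges $e_1,e_2$, give the same pair $(x',u)$. When $A$ selects $u$ on $x'$, it has inspected all of $e_2\setminus\{u,v_2\}$ and has not inspected $v_1$. Hence $v_1\notin e_2$. Since $x'\cap e_2=\{u\}$, the set $x_1=(x'\setminus\{u\})\cup\{v_1\}$ misses $e_2$, a contradiction. So $v_1=v_2$ and $x_1=x_2$, which proves part 2.

If $u\ne v(x')$, then all items of $Q$ up to and including $v$ are good in $x'$. So phase 1 inspects $v$ and does not inspect $u$. When $B$ reaches $u$, it has found all of $e\setminus\{u\}$ good, and it pays nothing. The strategy $A$ pays at least $3/4$. This proves part 3.

If $u\in Q$, then $x'\setminus Q=x\setminus Q$, and $Q$ contains $u$ as well as two defectives of $x$. This proves part 4. ∎

We now modify $\Delta$. For each source $x$, make one of the following transfers.

- If $u\ne v(x')$, replace the term $D(u,x')$ in $\Delta(x')$ by $0$, and subtract $3/4$ from $\Delta(x)$.
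- If $u=v(x')$, add $1/2$ to $\Delta(x')$, and subtract $1/2$ from $\Delta(x)$.

Call the result $\Delta^*$. By Lemma 4,

$$\mathbb E[\Delta(X)]\le\mathbb E[\Delta^*(X)].\tag{4}$$

The upper bounds of Lemma 3 are nonnegative, so they remain valid for replaced terms. A configuration receives the added $1/2$ at most once. This happens only if $k\ge3$, the configuration is tied and has at least two defectives in $Q$, and $A$ pays for the first of them. On a loose configuration, the only possible change is that terms of items outside $Q$ are replaced by $0$.

We bound $\Delta^*$ conditionally on $X\setminus Q=z$.

**Lemma 5.** If $z$ meets every edge of $\mathcal E$, then $\mathbb E[\Delta^*\mid z]\le\gamma_k-1$.

*Proof.* Given $z$, the items of $Q$ are independent, each defective with probability $p$. They have $\kappa=0$, and no edge of $\mathcal E$ can force them.

Suppose $Q$ is positive. By Lemma 3, items outside $Q$ contribute at most $0$. The same holds for items of $Q$ that $A$ inspects after $w$: the strategy $A$ pays at least $c$, and $B$ pays $c$ or the same as $A$. For each item of $Q$ that $A$ inspects up to and including $w$, the strategy $B$ pays $c$.

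As long as $A$ sees only good items in $Q$, it inspects them in an order $u_1,\dots,u_k$, and at tariffs, determined by $z$. Let $F_i$ be the event that $Q$ is positive and $u_1,\dots,u_{i-1}$ are good. Its conditional probability is $q^{i-1}-q^k$.

Let $i<k$, and consider the expectation of $\mathbf 1_{F_i}$ times the amount by which $A$'s payment for $u_i$ exceeds $c$. At the variable tariff, it equals $(1+\sigma-c)pq^{k-1}$. At the flat tariff, it equals

$$(1-c)(q^{i-1}-q^k)\ge(1-c)(1+q)pq^{k-2}=(1+\sigma-c)pq^{k-1}.$$

On $F_k$, which has probability $pq^{k-1}$, the item $u_k$ is free for $A$. Adding the negative outcome of $Q$, we obtain

$$\mathbb E[\Delta^*\mid z]\le-1+kcq^k-(k-1)(1+\sigma-c)pq^{k-1}+cpq^{k-1}=\gamma_k-1.\qquad∎$$

For tied configurations, put $\eta=3/4$ if $k=2$ and $\eta=1/2$ if $k\ge3$. Let $j(x)\le2$ be the number of items in the set $\{v(x),w(x)\}$ that have $\kappa=1$.

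**Lemma 6.** Every tied configuration $x$ satisfies the applicable bound in Table I, where $v=v(x)$. For each $z$, at most one configuration falls in row 6. If $z$ misses an edge of $\mathcal E$, then $\mathbb E[\Delta^*\mid z]\le0$.

**Table I. Bounds for tied configurations.**

| Row | Defectives in $Q$ | $A$ pays for $v$ | $\kappa(v,x)$ | Upper bound on $\Delta^*(x)$ |
|---|---|---|---|---|
| 1 | $\ge2$ | yes | any | $j\sigma-\eta$ |
| 2 | $\ge2$ | no | $1$ | $j\sigma-\eta$ |
| 3 | $\ge2$ | no | $\ge2$ | $\sigma-1/4$ |
| 4 | $1$ | yes | any | $\sigma-3/4$ |
| 5 | $1$ | no | $\ge2$ | $-1/4$ |
| 6 | $1$ | no | $1$ | $\sigma$ |

*Proof.* A tied configuration meets $Q$. If $v$ is free for $A$, then $\kappa(v,x)\ge1$. This is clear if an edge of $\mathcal E$ forces $v$. If $Q$ forces $v$, then $x\setminus\{v\}=x\setminus Q$ misses an edge, and the claim follows again. So the rows are exhaustive.

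In row 1, Lemma 3 gives the bound $-1+j\sigma$. To this we may have added $1/2$, but only when $k\ge3$.

In row 2 we have $D(v,x)\le1+\sigma$, so Lemma 3 gives the bound $j\sigma$. The configuration is a source, and at least $\eta$ has been subtracted.

In row 3 we have $D(v,x)\le3/4$, and $w$ adds at most $\sigma$.

In rows 4, 5 and 6 we have $w=v$, and $D(v,x)$ is at most $1+\sigma-3/4$, $3/4$ and $1+\sigma$, respectively. This establishes the table. Since $\sigma<1/5$, rows 1–5 are negative.

Next, let $z\cup\{v\}$ and $z\cup\{v'\}$ be configurations, with $v\ne v'$ in $Q$. The runs of $A$ on them agree until it selects one of these two items, say $v$. This item is good in the second configuration, so it is not forced, and $A$ pays for it. Thus the two configurations cannot both fall in row 6.

Finally, suppose that $x=z\cup\{v\}$ falls in row 6. For each $v'\in Q\setminus\{v\}$, the configuration $y=x\cup\{v'\}$ has probability $(p/q)\mu_s(x)$. It satisfies $\kappa(v',y)=0$ and $\kappa(v,y)\le1$. So $y$ falls in row 1 or 2 with $j\le1$. The configuration $x$ and these $k-1$ neighbors together contribute at most

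$$\mu_s(x)\Big(\sigma+(k-1)\frac pq(\sigma-\eta)\Big).$$

For $k=2$ the bracket equals $(\sigma-3p/4)/q$. For $k\ge3$ it is at most $(\sigma(1+p)-p)/q$. Both are negative, because $\sigma<1/5$ and $p>0.275$. ∎

**Theorem 7.** For $q^4\le p\le q^2$, the function $h$ satisfies (2). Consequently $T_n\ge cn$ for every $n$.

*Proof.* Single tests were handled above. For $k\ge2$, Lemmas 1, 5 and 6 give $\mathbb E[\Delta^*]\le0$, and (2) follows from (3) and (4). Now apply Lemma 2, using $h(s_0)=cn$. ∎

## VI. An Optimal Scheme

### A. The Pairwise Procedure

The following procedure is the one studied in [5]. While at least two items remain, test two of them together.

- If the test is negative, both are good.
- If it is positive, test the first item. If that item is good, the second is defective. If it is defective, return the second to the remaining items.

A final single item is tested alone.

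### B. Rate

A returned item has its original distribution. The expected number of tests $P_n$ therefore satisfies

$$P_n=2-q^2+pP_{n-1}+qP_{n-2},\qquad P_0=0,\quad P_1=1.$$

The solution is

$$P_n=cn+(1-c)g(n),\qquad g(n)=\frac{1-(-q)^n}{1+q}\in[0,1].$$

Together with Theorem 7, this proves (1).

### C. Exact Optimality

**Theorem 8.** If $1/3\le p\le q^2$, then $T_n=P_n$ for every $n$.

*Proof.* In this range $\sigma\le1/10$ and $1-c\le1/15$.

Call a state *simple* if its edges are disjoint pairs. Define $G(s)$ to be $g(|R|)$ if $s$ has no edges, $1/(1+q)$ if $s$ is simple and has an edge, and $0$ otherwise. We apply Lemma 2 to $h+(1-c)G$, whose value at $s_0$ is $P_n$.

Let $L=1+\mathbb E[h(s')]-h(s)$, which is nonnegative by Theorem 7. We must show that

$$L\ge(1-c)\big(G(s)-\mathbb E[G(s')]\big).\tag{5}$$

This is immediate unless $s$ is simple, so assume that it is.

Suppose first that $Q$ is one item of an edge, or a pair of items lying in no edge. Then $\mathbb E[G(s')]=G(s)$. This is clear if some edge is disjoint from $Q$. Otherwise it follows from

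$$g(r-1)+qg(r-2)=1,\qquad g(r)=q^2g(r-2)+\frac{1-q^2}{1+q}.$$

If $Q$ is a single item lying in no edge, the player can inspect it for $c$. So $L\ge1-c$, and (5) holds.

For the remaining tests we sharpen Lemma 6. In a simple state $\kappa\le1$, so rows 3 and 5 do not occur. Rows 1, 2 and 4 are at most $2\sigma-\eta$. Given $z$, a configuration in row 6 has probability at most $q^{k-1}$, because every set obtained from it by adding items of $Q$ is also a configuration. Hence, for every $z$ that misses an edge,

$$\mathbb E[\Delta^*\mid z]\le q^{k-1}\sigma-(1-q^{k-1})(\eta-2\sigma)\le-\frac1{10}.\tag{6}$$

Indeed, since $q\le2/3$, the middle expression is at most $-7/60$ for $k=2$ and at most $-11/90$ for $k\ge3$.

If $k\ge3$, then $1-\gamma_k\ge(p-q^4)/(1+q)\ge11/135>1/15$. Lemma 5 and (6) give $L\ge1/15\ge1-c$, and (5) holds.

It remains to consider $k=2$ with $Q$ meeting an edge. If $Q$ is that edge, $X$ is always tied. Otherwise $X$ is tied whenever the item of that edge outside $Q$ is good, which has probability $q/(1+q)$. Lemma 5 and (6) give

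$$L\ge\frac{q}{10(1+q)}\ge\frac{q\sigma}{1+q}=(1-c)G(s).$$

This proves (5). ∎

### D. Remarks

*The ends of the interval.* The right end is Ungar's cutoff, where $c=1$. The left end is where $\gamma_3=1$, and it may be an artifact of our prices. However, pairwise testing cannot remain optimal much further. Suppose we test triples, and search a positive triple item by item until a defective is identified. This costs $(2+q-2q^3)/(1+q+q^2)$ tests per item. That is less than $(2-q^2)/(1+q)$ exactly when $q^2+q^3>1$, that is, for $p<0.2451\ldots$.

## VII. The Worst-Case Problem

For $0\le d<n$, let $M(d,n)$ be the least worst-case number of tests when exactly $d$ items are defective. Individual testing gives $M(d,n)\le n-1$. We use two published facts, both also found in [11].

1. If $M(d,n)<n-1$, then $M(d,n)\ge2l+M(d-l,n-l)$ for $0<l\le d$ [10].
2. If it is known only that at most $d$ items are defective, then $M(d,n)+1$ tests suffice [14].

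The earlier bounds combine the first fact with counting. We combine it with Theorem 7.

**Corollary 9.** Let $q_0=0.7244\ldots$ be the positive root of $q+q^4=1$, and let $\alpha<2+q_0$. For all sufficiently large $d$, we have $M(d,n)=n-1$ whenever $d<n\le\alpha d$.

*Proof.* Take $q=q_0$. To classify $N$ independent items, run the procedure of the second fact with bound $d'<N$, and then test together all items it declares good. If its answers become inconsistent, or the last test is positive, test every item individually. This fallback occurs only when $|X|>d'$. If the last test is negative, then $|X|\le d'$ and the output is correct. Hence

$$cN\le M(d',N)+2+N\Pr\{\mathrm{Bin}(N,p)>d'\}.$$

Fix $0<\epsilon<0.1$. Put $m=n-d$, $d'=\lceil(p/q+\epsilon)m\rceil$ and $N=m+d'$. Then $N\ge m/q$, and $d'<d$ for large $d$. The probability above tends to zero as $m\to\infty$. So there is a constant $K$, depending only on $\epsilon$, such that for all $m\ge1$,

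$$M(d',N)\ge cm/q-\epsilon m-K.$$

Suppose that $M(d,n)<n-1$. Apply the first fact with $l=d-d'$, and use $(c-2p)/q=q/(1+q)$. This gives

$$M(d,n)-n\ge d-\frac m{1+q}-3\epsilon m-K-2 .$$

Since $m\le(\alpha-1)d$ and $\alpha-1<1+q$, the right side is positive for small $\epsilon$ and large $d$. This is a contradiction. ∎

## VIII. Conclusion and Further Work

We expressed adaptive group testing as a dynamic program over posteriors and obtained a solution of its Bellman inequality from an inspection game. This determines the optimal rate for $q^4\le p\le q^2$, and the exact optimum for every $n$ when $1/3\le p\le q^2$. In these ranges, overlapping tests and larger groups do not improve on the pairwise procedure.

The following questions are not settled here.

- *Smaller $p$:* Determine the optimal rate for $p<0.2755\ldots$, and in particular the point in $[0.2451\ldots,\,0.2755\ldots]$ at which pairwise testing ceases to be optimal.
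- *Finite populations:* Decide whether $T_n=P_n$ for $1-1/\sqrt2\le p<1/3$. By (1), the difference is less than $0.15$.
- *The worst case:* Raise the constant in Corollary 9 to the conjectured value $3$.
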